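\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}

\def\P{{\mathbb P}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\O{{\mathcal O}}
\def\E{{\mathcal E}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\dv}{div}

\title{Cremona transformations of order 7 and 11 in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct birational transformations of $\P^3$ of order $7$ and $11$ which
are not linearizable, even stably, and whose fields of invariants are not
rational. In the plane every transformation of prime order $\ge7$ is
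linearizable. We also prove that the cohomological obstruction carried by our
examples vanishes for all larger primes, except possibly on non-Gorenstein Fano
threefolds with at most one anticanonical divisor.

\medskip\noindent{\bf R\'esum\'e.}
Nous construisons des transformations birationnelles de $\P^3$ d'ordre $7$ et
$11$ qui ne sont pas stablement lin\'earisables, et dont le corps des
invariants n'est pas rationnel. L'obstruction cohomologique utilis\'ee s'annule
pour tout ordre premier plus grand, sauf peut-\^etre sur des vari\'et\'es de
Fano non Gorenstein ayant au plus un diviseur anticanonique.
\end{abstract}

\section{The results}

We work over $\C$. An element $\sigma$ of the Cremona group $\Bir(\P^n)$ is
{\em linearizable} if it is conjugate to an element of $PGL_{n+1}$. It is
{\em stably linearizable} if $\sigma\times{\rm id}$, acting on
$\P^n\times\P^m$, is linearizable for some $m$.

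For $n=2$ the elements of prime order $p$ are classified in \cite{B-B},
\cite{dF} and \cite{B-Bl}. The non-linearizable ones are those which fix a
curve of positive genus, and they exist only for $p=2,3,5$. Bogomolov and
Prokhorov \cite{B-P} gave this result a cohomological form. Realize $\sigma$
as an automorphism of a smooth projective variety $X$, and put
$$H^1(\sigma)=H^1(\langle\sigma\rangle,\Pic X).$$
In any dimension this group is independent of $X$, is unchanged by
stabilization, and vanishes if $\sigma$ is stably linearizable. In the plane it
is nonzero for every non-linearizable element of prime order.

Thus $\Bir(\P^3)$ contains elements of order $2$, $3$ and $5$ which are not
stably linearizable. Other non-linearizable cyclic actions on rational
threefolds have been obtained from the Artin--Mumford invariant \cite{P}, from
intermediate Jacobians and Burnside invariants \cite{CTZ}, \cite{KTT}, and from
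quantum cohomology \cite{CKK}. As far as we know, no example of prime order
$\ge7$ has been found. We show that two new primes appear in dimension three.

\begin{theorem}
Let $p=7$ or $11$, and $\zeta=e^{2\pi i/p}$. There is an element
$\tau\in\Bir(\P^3)$ of order $p$ such that:

{\rm a)} $H^1(\tau)\cong\Z/p$; in particular $\tau$ is not stably linearizable;

{\rm b)} the field of invariants $\C(x,y,z)^\tau$ is not rational;

{\rm c)} there is a dominant map $\pi:\C^3\dashrightarrow\P^3$ of degree $p^2$
with $\tau\circ\pi=\pi\circ{\rm diag}(\zeta,\zeta^2,\zeta^3)$.

\noindent For $p=7$ these elements form uncountably many conjugacy classes.
\end{theorem}

Our second result concerns the larger primes. We say that $\sigma$
{\em preserves a pencil of ruled} (resp.\ {\em K3}) {\em surfaces} if there is
a dominant rational map to $\P^1$, equivariant for some possibly trivial action
on $\P^1$, whose general fibre is birational to such a surface.

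\begin{theorem}
Let $\sigma\in\Bir(\P^3)$ be of prime order $p\ge13$, with $H^1(\sigma)\ne0$.
Then $\sigma$ preserves no pencil of ruled or K3 surfaces. Every equivariant
Mori fibre space $X$ birational to $(\P^3,\sigma)$ is a Fano threefold with
$h^0(X,-K_X)\le1$, and in particular is not Gorenstein.
\end{theorem}

The transformations of Theorem 1 preserve a pencil of K3 surfaces, and those
coming from the plane preserve a pencil of rational surfaces. Hence:

\begin{corollary}
Among the elements of $\Bir(\P^3)$ preserving a pencil of ruled or K3 surfaces,
there is one of prime order $p$ with $H^1\ne0$ if and only if $p\le11$.
\end{corollary}

We do not know whether the Fano case left open by Theorem 2 occurs, nor whether
all elements of prime order $\ge13$ are linearizable.

To prove Theorem 1 we start from the linear map
$\sigma={\rm diag}(\zeta,\zeta^2,\zeta^3)$. We find an invariant genus one
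fibration which has sections, but no invariant section, and we compose $\sigma$
with a translation so as to fix one of them. This is the classical passage from
a torsor to its Jacobian (see \cite{D-G}). It was recently used in \cite{CLOP}
to construct unirational Del Pezzo surfaces of degree $1$, and c) is obtained
as in that paper. The main point here is the existence of the fibration. For
$p=11$ it comes from a polygon of eleven lines on a Fano threefold of degree
$22$; for $p=7$, from seven points on a rational normal quartic. In b) we
apply the Clemens--Griffiths criterion through a large automorphism group, as
in \cite{Be}; the abelian varieties which occur are of the kind studied in
\cite{G-R}.

\section{The proofs}

Throughout, $G=\langle\sigma\rangle$ has prime order $p$, and
$N=1+\sigma+\dots+\sigma^{p-1}$. For a $G$-module $M$ we have
$H^1(G,M)=\ker N/(\sigma-1)M$ and $H^2(G,M)=M^G/NM$. The first group vanishes
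if $M$ is a permutation module.

\subsection{Twisting by a translation}

Let $V$ be a smooth projective rational threefold with $b_3(V)=0$, and $\sigma$
an automorphism of $V$ of prime order $p\ge7$. We assume that $\sigma$ acts
trivially on $\Pic V$ and that $K_V$ is not divisible by $p$. Let
$\Gamma\subset V$ be a curve with at most nodes, whose components are $p$
smooth rational curves $C_i=\sigma^i(C_0)$.

Let $X$ be the blow-up of $V$ along $\Gamma$. Its singularities are ordinary
double points, one over each node of $\Gamma$. Blowing up the $C_i$ one after
the other gives a small resolution $X^+\to X$, with $b_3(X^+)=0$. If $E_i$ is
the exceptional divisor over $C_i$, we have
$$\Cl X=\Pic V\oplus\Z E_0\oplus\dots\oplus\Z E_{p-1},\qquad
h:=-K_X=-K_V-\textstyle\sum E_i\ .$$
We consider the following conditions.

\begin{itemize}
\item[(i)] $\Gamma$ is the scheme of zeros of three sections $s_0,s_1,s_2$ of
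$-K_V$, and the morphism $f:X\to\P^2$ which they define has one-dimensional
fibres. It is equivariant, with $\sigma$ acting on $\P^2$ by
${\rm diag}(\chi,\chi^{-1},1)$ for a primitive $p$-th root of unity $\chi$.
\item[(ii)] The fibre $F_o$ over $o=(0:0:1)$ is a smooth connected curve of
genus one. Along the fibres over the two other fixed points $X$ is smooth, and
the components of these fibres are $\sigma$-invariant rational curves.
\item[(iii)] The degree $D\cdot F$ on a general fibre $F$ is divisible by $p$
for all $D\in\Pic V$, and is equal to $1$ for some $D\in\Cl X$.
\item[(iv)] The Jacobian of the generic fibre has no rational point of order $p$.
\end{itemize}

\begin{proposition}
Under these conditions there is a birational transformation $\tau$ of $X$, of
order $p$, such that $f\tau=f\sigma$, $H^1(\tau)\cong\Z/p$, and
$X/\langle\tau\rangle$ is not rational. There is a map
$\pi:X\dashrightarrow X$ of degree $p^2$ with $\tau\pi=\pi\sigma$. The isogeny
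class of $F_o$ depends only on the birational conjugacy class of $\tau$.
\end{proposition}

Note that the inverse image of a general line, or of a general line through
$o$, is a smooth anticanonical divisor of $X$, hence a K3 surface. So $\tau$
preserves a pencil of K3 surfaces.

\medskip\noindent{\it Proof} : {\it Step 1: definition of $\tau$.}
The generic fibre $\E$ of $f$ is a curve of genus one with a divisor of degree
one, so it has a rational point $O$. We use the same letter for the closure of
$O$ in $X$. Put $L=O-\sigma O$, let $t_L$ be the translation of $\E$ by the
class of $L$, and set
$$\tau=t_L\circ\sigma .$$
Then $\tau$ fixes $O$, and $\tau^p$ is the translation by $NL=0$; so $\tau$ has
order $p$. The actions of $\sigma$ and $\tau$ on the Jacobian of $\E$ coincide,
and $O$ identifies this Jacobian with $(\E,\tau)$. We take for $\pi$ the map
$x\mapsto[px-N(O)]$.

By (iii), every invariant class in $\Cl X$ has degree divisible by $p$ on $\E$.
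We claim that $L$ has infinite order in $\Pic\E$. Otherwise it generates a
finite $G$-module, of order prime to $p$ by (iv). Then $L=(\sigma-1)L'$ with
$L'\in\Pic^0\E$, and the point $O+L'$ of $\E$ is $\sigma$-invariant. Its
closure is an invariant divisor of degree one, a contradiction.

The $\Q[G]$-module $(\sigma-1)\Cl X\otimes\Q$ is irreducible, so by the claim
it injects into $\Pic\E\otimes\Q$. It follows that the class of every prime
divisor $\Theta$ which does not dominate $\P^2$ is $\sigma$-invariant. Consider
on $\Cl X$ the $\sigma$-invariant form $\langle D,D'\rangle=D\cdot D'\cdot h$,
computed on the inverse image of a general line. We have
$\langle L,\Theta\rangle=\langle O,\Theta-\sigma^{-1}\Theta\rangle=0$. The
components of the general fibres of $\Theta\to f(\Theta)$ are algebraically
equivalent, so $L$ has degree $0$ on each of them.

Hence there is an invariant open set $U\subset\P^2$, with finite complement,
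such that $X_U=f^{-1}(U)$ is smooth and $L$ has degree $0$ on every component
of every fibre over $U$. Since $L$ has degree $0$ on invariant curves, (ii)
allows us to take $U$ containing the three fixed points.

\smallskip{\it Step 2: $\tau$ is an automorphism of $X_U$.}
Over the generic point of a curve in $\P^2$, $X$ is the minimal regular model
of $\E$, so $t_L$ extends to an automorphism there. The sections $O$ and
$\sigma O$ meet the same component of the special fibre. Thus $L$ lies in the
identity component of the N\'eron model, and $t_L$ preserves each geometric
component of that fibre. In particular $t_L$ is an automorphism outside
finitely many fibres, and acts on $\Cl X=\Pic X_U$.

For $D\in\Cl X$, the class $t_LD-D-(D\cdot F)L$ is trivial on $\E$, and has
degree $0$ on all components of the fibres in codimension one. By Zariski's
lemma, and because these fibres have a reduced component, it comes from $\P^2$:
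\begin{equation}\label{transl}
t_LD\equiv D+(D\cdot F)\,L \pmod{\Z h}.
\end{equation}
If $D$ is $f$-ample over $U$, then so is $t_LD$. Therefore $t_L$, and hence
$\tau$, is an automorphism of $X_U$.

\smallskip{\it Step 3: computation of $H^1(\tau)$.}
Let $\bar X\to\P^2$ be a smooth projective $\tau$-equivariant compactification
of $X_U\to U$. The kernel of the surjection $\Pic\bar X\to\Pic X_U$ is freely
generated by the boundary divisors. They lie over $\P^2\smallsetminus U$, so
$\tau$ permutes them freely. Hence $H^1(\tau)=H^1(\langle\tau\rangle,\Cl X)$.

The map $\tau$ preserves the form $\langle\ ,\ \rangle$, and fixes $O$ and $h$.
These span a unimodular sublattice, since $\langle h,h\rangle=0$ and
$\langle O,h\rangle=1$. So as a $\tau$-module
$$\Cl X\cong\Z^2\oplus M,\qquad M=h^\perp/\Z h .$$
By (\ref{transl}), $\tau$ acts on $M$ as $\sigma$ does. Thus
$H^1(\tau)=H^1(G,M)$, which we compute using $\sigma$.

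For this action $\Cl X$ is a permutation module. The degree map $\Cl X\to\Z$ is
surjective with kernel $h^\perp$, and sends $(\Cl X)^G$ onto $p\Z$. Hence
$H^1(G,h^\perp)=\Z/p$. The class $h$ is not a norm, because $K_V$ is not
divisible by $p$; so $H^2(G,\Z h)\to H^2(G,h^\perp)$ is injective. It follows
that $H^1(G,M)=\Z/p$.

\smallskip{\it Step 4: the quotient.}
We first build a model with $b_3=0$ on which $\tau$ is regular. Choose a point
$b$ in each orbit in $\P^2\smallsetminus U$, and a small ball $\Delta$ around
$b$. Glue to $X_U$ $p$ copies of $X^+_\Delta$, by means of the maps
$\tau^i:X^+_{\Delta\smallsetminus b}\to X_U$. We get a compact Moishezon
manifold $X'$ on which $\tau$ acts. The fibres of $X^+$ over $b$ and
$\sigma^ib$ have the same Euler number, so $X'$ and $X^+$ have the same Euler
number. They also have the same $b_1$ and $b_2$, since each is obtained from
$X_U$ by adding curves. Thus $b_3(X')=0$.

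On $F_o$, the map $\tau$ fixes a class of degree one, hence a point; as
$p\ge7$ it is the identity. It acts on the normal bundle with eigenvalues
$\chi,\chi^{-1}$. By (ii), the other components of the fixed locus of $\tau$
are points and rational curves.

Let $Y\to X'/\langle\tau\rangle$ be a resolution which is toric over the
isolated singular points and minimal along the singular curves. Over $F_o$ it
has a chain $D_1,\dots,D_{p-1}$ of ruled surfaces, of type $A_{p-1}$. The other
connected components of the exceptional locus have no $H^3$. Since
$H^3(X'/\langle\tau\rangle,\Q)=0$, the group $H^3(Y,\Q)$ injects into the $H^3$
of the exceptional locus. So $b_3(Y)\le2(p-1)$.

Put $\Lambda=H^3(Y,\Z)/{\rm torsion}$. The correspondence
$F_o\leftarrow D_i\hookrightarrow Y$ gives adjoint morphisms of Hodge
structures $\varphi_i:H^1(F_o,\Z)\to\Lambda$ and
$\psi_i:\Lambda\to H^1(F_o,\Z)$. The composite $\psi_i\varphi_j$ is
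multiplication by the degree of $D_j$ on a ruling of $D_i$, that is, by minus
the $(i,j)$ entry of the Cartan matrix. Hence the $\varphi_i$ identify
$\Lambda\otimes\Q$ with $H^1(F_o,\Q)\otimes A_{p-1}$. The endomorphisms
$1+\varphi_i\psi_i$ of $\Lambda$ act as the simple reflections on the second
factor, and they preserve the intersection form and the Hodge structure.

By Moishezon's theorem, $Y$ becomes a projective threefold $Y_1$ after
blow-ups with smooth centres. The intermediate Jacobian of $Y_1$ is the product
of Jacobians of curves and of the principally polarized abelian variety $J$
defined by $\Lambda$. We have just seen that $J$ is isogenous to $F_o^{p-1}$,
and that $\mathfrak S_p$ acts on $J$, preserving the polarization, with the
standard representation as tangent representation.

The alternating group $\mathfrak A_p$ permutes the indecomposable factors of
$J$. There are fewer than $p$ of them, so it preserves each one. Since it acts
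irreducibly on the tangent space, $J$ is indecomposable. If $J$ were a
Jacobian, the Torelli theorem and the Hurwitz bound would give
$p!/2\le84(p-2)$, which is false. By \cite{C-G} the indecomposable factors of
the intermediate Jacobian which are not Jacobians are birational invariants.
So $Y_1$ is not rational, and its function field determines $J$.\qed

\subsection{Proof of Theorem 1 for $p=11$}

We put
$$\theta=2\cos\frac{2\pi}{11},\qquad a=\frac{\theta^2+\theta-1}{\theta-1},
\qquad k=\frac1a-1 .$$
The number $\theta'=\theta/(\theta-1)$ gives the same value of $a$. Since
$1<\theta<2$, we have $\theta'>2$ and $a=\theta+2+(\theta-1)^{-1}>5$.

\smallskip{\it The threefold.}
We use Mukai's description \cite{M} of the Fano threefolds of degree $22$.
Those with a $\C^*$-action, and their lines, are studied in \cite{KPS} and
\cite{K-P}; we check directly what we need. Let $e_{-3},\dots,e_3$ be a basis
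of $\C^7$, with dual basis $(\xi_i)$. Let $V\subset Gr(3,7)$ be the scheme of
subspaces isotropic for the three forms
$$\begin{gathered}
\xi_1\wedge\xi_0+\xi_2\wedge\xi_{-1}+\xi_3\wedge\xi_{-2}\ ,\qquad
\xi_0\wedge\xi_{-1}+\xi_1\wedge\xi_{-2}+\xi_2\wedge\xi_{-3}\ ,\\
\xi_1\wedge\xi_{-1}+\xi_2\wedge\xi_{-2}+a\,\xi_3\wedge\xi_{-3}\ .
\end{gathered}$$
It is stable under the involution $e_i\mapsto e_{-i}$, and under $\C^*$ acting
by $t\cdot e_i=t^{-i}e_i$. Let $\sigma$ be the action of $\zeta$. The groups
$G$ and $\C^*$ have the same fixed points on $V$, namely
$\langle e_1,e_2,e_3\rangle$, $\langle e_0,e_2,e_3\rangle$ and their images
under the involution.

Near a coordinate subspace we use bases of the form $e_i+\sum_jm_{i,j}e_j$. In
the chart of $\langle e_1,e_2,e_3\rangle$, the equations of $V$ say that
$(m_{i,j})$, for $i=1,2,3$ and $j=0,-1,-2,-3$, is the matrix
\begin{equation}\label{chart}
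\begin{pmatrix}x&y&z&u/a\\ y&z&u&v/a\\ z&u&v&w\end{pmatrix},\qquad
ku=xz-y^2,\quad v=yz-xu,\quad w=z^2-yu .
\end{equation}
So this chart of $V$ is $\C^3$, with coordinates $x,y,z$ of weights $1,2,3$,
and $\sigma={\rm diag}(\zeta,\zeta^2,\zeta^3)$. At
$\langle e_0,e_2,e_3\rangle$ the linear parts of the nine equations are, up to
nonzero scalars,
$$\begin{gathered}
m_{2,1}+m_{0,-1},\quad m_{3,1}+m_{0,-2},\quad m_{3,-1}-m_{2,-2},\quad
m_{2,-1}-m_{0,-3},\quad m_{3,-2}-a\,m_{2,-3},\\
m_{3,-1},\quad m_{3,-3},\quad m_{0,-2},\quad m_{0,-3}\ .
\end{gathered}$$
They are independent, and the tangent weights are $-1,1,5$.

The equations are therefore transversal at all fixed points, hence everywhere.
So $V$ is a smooth threefold, and by adjunction $-K_V$ is the Pl\"ucker class
$H$. The Bia\l ynicki-Birula decomposition has one cell in each dimension
$0,\dots,3$. Thus $V$ is connected and rational, $b_3(V)=0$, and $\Pic V=\Z H$
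since $V$ contains lines. In particular all hyperplane sections are integral.
The localization formula gives $H^3=2\,(6^3/6-5^3/5)=22$.

We shall use six sections of $H$, which are multiples of Pl\"ucker coordinates.
In the chart (\ref{chart}) they are $P_0=1$, $P_1=x$, $A=z^2-yu$, $B=z^2-xv$,
and
$$P_{11}=\begin{vmatrix}x&z&u\\ y&u&v\\ z&v&aw\end{vmatrix},\qquad
P_{12}=\begin{vmatrix}y&z&u\\ z&u&v\\ u&v&aw\end{vmatrix}.$$
The weights of the Pl\"ucker coordinates lie between $0$ and $12$, and $P_j$ is
the only one of weight $j$. The sections $A$ and $B$ are independent, of weight
$6$. Expanding with (\ref{chart}) gives
\begin{align*}
xP_{11}&=zuv-a\,xvA+(xv-yu)B,\\
a(1-a)P_{12}&=zuv-a^2(1-a)A^2-a(1-a)\,xvA-a^2\,yuA .
\end{align*}
Since $xv-yu=A-B$, we obtain
\begin{equation}\label{identity}
a(1-a)P_0P_{12}-P_1P_{11}=B^2-(1+a^2)AB+a^3A^2 .
\end{equation}
The quadratic form on the right has discriminant $(a-1)(a^3-3a^2-a-1)$, which
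is nonzero because $a>5$.

\smallskip{\it The lines.}
There are two $\C^*$-invariant lines in $V$: the one joining
$\langle e_1,e_2,e_3\rangle$ to $\langle e_0,e_2,e_3\rangle$, and its image
under the involution. If $C$ is any other line, they are the limits of $tC$ as
$t\to0$ and $t\to\infty$. So $P_0,P_1$ are independent on $C$, and so are
$P_{11},P_{12}$.

In the chart (\ref{chart}), $C$ is therefore an affine line on which $x$ is not
constant. Its direction is a matrix of rank one, so
$(dx,dy,dz,du,dv)=(1,q,q^2,q^3,q^4)\,dx$ for some $q$. Differentiating
(\ref{chart}) we get
$$kq^3=z-2qy+q^2x,\qquad q^4=qz+q^2y-u-q^3x .$$
If $q=0$ these force $z=u=y=0$, which is the invariant line. So after a
translation by $\C^*$ we have $q=1$, and $C$ is given by
$$(x,y,z)=(\lambda+b,\ \lambda,\ \lambda+c),\qquad b+c=k,\qquad c-b-bc/k=1 .$$
Conversely these conditions give $u=\lambda+bc/k$, $v=\lambda-b^2c/k$ and
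$w=\lambda/a+c^2$, so they define a line in $V$. They have two solutions:
$$c=\frac{\vartheta}{\vartheta^2+\vartheta-1}\ ,\qquad b=-(1+\vartheta)\,c,
\qquad\hbox{with }\ \vartheta=\theta\hbox{ or }\theta' .$$
Call the corresponding lines $C$ and $C'$.

Let $t\in G$, $t\ne1$. It maps the point $\lambda$ of one of these lines into
the same line exactly when $t(\lambda+b)=t^2\lambda+b$ and
$t^3(\lambda+c)=t^2\lambda+c$. This means that $\lambda=b/t$ and
$t+t^{-1}=\vartheta$. The point at infinity of the line is not fixed by $t$. We
conclude that the eleven lines $\sigma^iC'$ are disjoint, while
$$\Gamma=C\cup\sigma C\cup\dots\cup\sigma^{10}C$$
is a polygon, that is, a nodal curve of degree $11$ and arithmetic genus $1$.

\smallskip{\it The net.}
Evaluation at the vertices shows that $H^0(\Gamma,H)$ is the regular
representation of $G$, so each character occurs once in it. Hence each of the
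pairs $(P_0,P_{11})$, $(P_1,P_{12})$, $(A,B)$ is linearly dependent on
$\Gamma$. We get three nonzero sections vanishing on $\Gamma$:
$$s_0=P_{11}-\gamma P_0,\qquad s_1=a(1-a)P_{12}-\gamma'P_1,\qquad
s_2\in\langle A,B\rangle,$$
with $\gamma\gamma'\ne0$. Their weights modulo $11$ are $6+5$, $6-5$ and $6$,
as required in (i).

The integral surface $S=\{s_2=0\}$ is the closure of $\C^*\cdot C$. So the only
elements of $\langle A,B\rangle$ vanishing on $C$ are the multiples of $s_2$.
On $C$, the left side of (\ref{identity}) is $(\gamma'-\gamma)P_0P_1$, while
the right side is the square of a linear form. So both vanish on $C$. Thus
$\gamma=\gamma'$, and (\ref{identity}) becomes
\begin{equation}\label{factor}
P_0s_1-P_1s_0=s_2s_2'\ ,
\end{equation}
where $s_2'\in\langle A,B\rangle$ is not proportional to $s_2$, hence is
nonzero on $C$.

Let $s,s'$ be independent elements of the net $\langle s_0,s_1,s_2\rangle$. They
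cut out a curve $D$ of degree $22$, with $\omega_D=\O_D(1)$ and
$\chi(\O_D)=-11$. Let $F$ be the curve linked to $\Gamma$ in $D$, defined by
$I_F=(I_D:I_\Gamma)$. By liaison \cite{P-S}, $F$ is Cohen--Macaulay of degree
$11$, and
$$I_F/I_D\cong\omega_\Gamma(-1),\qquad I_\Gamma/I_D\cong\omega_F(-1).$$
The first isomorphism gives $\chi(\O_F)=0$.

Take $(s,s')=(s_0,s_1)$, and call the linked curve $F_o$. We claim that it is
smooth of genus one. At a general point of $C$ the ideal $I_D$ contains $s_2$,
by (\ref{factor}). At such a point $S$ is smooth, and $s_0/P_0=P_{11}-\gamma$
has nonzero derivative along the $\C^*$-orbit. So $D$ is reduced there, and
$F_o$ has no component in common with $\Gamma$.

The curve $D$ contains none of the four fixed points, so $G$ acts freely on it.
Since $H$ is linearized, every invariant curve in $D$ has degree divisible by
$11$. Hence $F_o$ is reduced, and is either irreducible or an orbit of eleven
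lines. It is not the orbit of a line $tC$, because $s_0$ vanishes on $tC$ only
if $t\in G$. It is not the orbit of a line $tC'$, because eleven disjoint lines
have $\chi(\O)=11$. So $F_o$ is integral of arithmetic genus one. A singular
point would be unique, hence fixed by $G$. This proves the claim.

By the Koszul complex, $s_2$ does not vanish on $D$. It thus gives a nonzero
section of $(I_\Gamma/I_D)(1)\cong\O_{F_o}$, which generates this sheaf.
Therefore $s_0,s_1,s_2$ generate $I_\Gamma(1)$.

\smallskip{\it The fibres.}
As $\Gamma$ is a local complete intersection, $X=\P(I_\Gamma)$. The fibre of
$f$ over the point $s=s'=0$ is then the subscheme of $V$ defined by
$((s,s'):I_\Gamma)$, that is, the linked curve $F$ above. This proves (i). We
have $H\cdot F=11$ and $h\cdot F=0$, so $E_i\cdot F=1$; this proves (iii).

Consider the point of $C$ where $P_1=0$. There $P_{12}=0$ and $P_0P_{11}\ne0$.
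Its stabilizer in $\C^*$ is contained in $G$, hence is trivial. So the closure
of its orbit is a rational curve of degree $11$, on which $s_1$ and $s_2$
vanish. This curve must be the whole fibre over $(1:0:0)$. In the same way, the
point of $C$ where $P_0=0$ gives the fibre over $(0:1:0)$.

These two fibres are integral of arithmetic genus one, so each has at most one
singular point. The singular points of $X$ form an orbit of length $11$, and
they are singular in their fibres. So $X$ is smooth along these two fibres,
which proves (ii).

Finally, a point of order $11$ on the Jacobian of $\E$ would give a rational
map from $\P^2$ to the modular curve $X_1(11)$, which has genus one. This map
would be constant, and $X$ would be birational to the product of $\P^2$ and an
elliptic curve. This is absurd, so (iv) holds and the Proposition applies.\qed

\subsection{Proof of Theorem 1 for $p=7$}

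Let $R\subset\P^4$ be the rational normal quartic $r(t)=(1,t,t^2,t^3,t^4)$. It
lies on the quadric
$$Q:\quad x_0x_4-(1+a)\,x_1x_3+a\,x_2^2=0 .$$
Write $a=1+\rho+\rho^{-1}$, and let $\Omega$ be the set of values of $a$ such
that $a\ne0,\pm1$ and $\rho^7\ne1$. For $a\in\Omega$ the quadric is smooth and
$\rho^3\ne1$. Its polar form at $(r(t),r(t'))$ is
\begin{equation}\label{polar}
(t-t')^2\,(t^2+(1-a)tt'+t'^2).
\end{equation}

Let $\sigma$ act by $x_i\mapsto\zeta^ix_i$. On the chart $x_0=1$ of $Q$ it is
${\rm diag}(\zeta,\zeta^2,\zeta^3)$. Let $V$ be the blow-up of $Q$ along $R$,
with exceptional divisor $S$. Then $b_3(V)=0$, $\Pic V=\Z H\oplus\Z S$ and
$-K_V=3H-S$, where $H$ is the hyperplane class. We take for $C_i$ the fibre of
$S$ over $r(\zeta^i)$. The threefold $X$ is smooth, and it dominates the
blow-up of $Q$ at the seven points $r(\zeta^i)$.

\smallskip{\it The net.}
Put $q_2=x_0x_2-x_1^2$, $q_3=x_0x_3-x_1x_2$, $q_5=x_1x_4-x_2x_3$,
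$q_6=x_2x_4-x_3^2$, and
$$\begin{gathered}
s_0=x_0q_2+(1-a)x_4q_5+a\,x_3q_6\ ,\qquad
s_1=x_4q_6+(1-a)x_0q_3+a\,x_1q_2\ ,\\
s_2=\det(x_{i+j})_{0\le i,j\le2}\ .
\end{gathered}$$
These cubics contain $R$, so they are sections of $-K_V$. Their weights modulo
$7$ are $6+3$, $6-3$ and $6$.

Near $r(t)$, for $t\ne0,\infty$, write $x_i=t^i(1+\varepsilon_i)$ and
$d_i=\varepsilon_{i-1}-2\varepsilon_i+\varepsilon_{i+1}$. The normal space to
$R$ in $Q$ is the plane $d_1+(1-a)d_2+d_3=0$, with coordinates $d_1,d_3$. On
it, the leading terms of $s_0,s_1,s_2$ are
\begin{equation}\label{onS}
t^2(1-t^7)\,d_1\ ,\qquad -t^3(1-t^7)\,d_3\ ,\qquad t^6(d_1d_3-d_2^2).
\end{equation}
So the $s_i$ vanish on $\Gamma$, and define sections of $-K_X$. The divisor of
$s_2$ on $X$ is $S_1+S_2$, where $S_1\sim S-\sum E_i$ is the strict transform
of $S$, and $S_2\sim3H-2S$ is that of $Q\cap\{s_2=0\}$. Let us check that $s_0$
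and $s_1$ have no common zero on $S_1\cup S_2$.

Over $t\ne0,\infty$ this is clear on $S_1$ from (\ref{onS}). The cubic $s_2=0$
is the secant variety of $R$. By (\ref{polar}), its intersection with $Q$
consists of the tangent lines at $r(0)$ and $r(\infty)$, and of the image of
$$\Sigma=\C^*\times\P^1\longrightarrow Q,\qquad
(t,(\alpha:\beta))\longmapsto\alpha\,r(t)+\beta\,r(\rho t).$$
On $\Sigma$ the ideal of $R$ is generated by $q_2=t^2(1-\rho)^2\alpha\beta$.
The ideal of $\Gamma$ is generated by $\alpha'=\alpha(1-t^7)$ and
$\beta'=\beta(1-\rho^7t^7)$. Substitution gives
\begin{equation}\label{onSigma}
s_0/q_2=\alpha'+\beta',\qquad s_1/q_2=-t\rho^{-1}(\rho^3\alpha'+\beta').
\end{equation}
These generate the ideal $(\alpha',\beta')$, so they have no common zero on the
blow-up of $\Sigma$ along this ideal.

There remain four invariant rational curves: the strict transforms of the two
tangent lines, and the fibres of $S$ over $r(0)$ and $r(\infty)$. On the
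tangent line at $r(0)$, our two sections are $-x_0$ and $-ax_1$. On the fibre
over $r(0)$ they are $dx_2$ and $(1-a)dx_3$. The two other curves are deduced
by the symmetry $x_i\leftrightarrow x_{4-i}$. So the net has no base point on
$X$, and $f$ maps each of the four curves isomorphically onto the line $s_2=0$.

The map $f$ is not constant on $S_1$ or on $S_2$, and every surface in $X$
meets $S_1\cup S_2$. So no surface is contracted to a point, and (i) holds. We
have $H\cdot F=H\cdot h^2=14$ and $S_1\cdot F=S_2\cdot F=0$. Hence
$S\cdot F=21$ and $E_i\cdot F=3$, which gives (iii).

By (\ref{onS}) and (\ref{onSigma}), the fibre over a general point of the line
$s_2=0$ has exactly two components, a rational curve in $S_1$ and one in $S_2$.
The same holds over the two fixed points of this line, which gives the second
half of (ii).

Now suppose that (iv) fails, and let $T$ be the K3 surface over a general line.
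Then $T$ is a pull-back of the universal curve over $X_1(7)$, whose singular
fibres are $3I_7+3I_1$. Both surfaces have Euler number $24$, so they are
isomorphic as elliptic surfaces. But $T$ has a fibre with two components. This
proves (iv).

\smallskip{\it The fibre $F_o$.}
It is Cohen--Macaulay with trivial dualizing sheaf, so $\chi(\O_{F_o})=0$. It
is disjoint from $S_1\cup S_2$, which contains all the fixed points of
$\sigma$. Let $Z$ be the sum of an orbit of components of $F_o$. From
$S_1\cdot Z=S_2\cdot Z=0$ we get $3H\cdot Z=2S\cdot Z=14\,E_i\cdot Z$. So
$H\cdot Z$ is a positive multiple of $14$, and $Z=F_o$. If $F_o$ is irreducible
it is smooth of genus one, since $G$ acts freely on it.

Otherwise $F_o$ has seven components, each of degree $2$ on $H$ and $3$ on
$\sum E_i$. Such a component is the strict transform $Z_I$ of the conic cut on
$Q$ by the plane through three points $r(\zeta^i)$, $i\in I\subset\Z/7$. No
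line joining two of the seven points lies in $Q$, so all these conics are
smooth. Since $\chi(\O_{F_o})=0$, some $Z_I$ meets $Z_{I'}$ for a translate
$I'\ne I$ of $I$.

Any five points of $R$ are independent. So if $I\cap I'\ne\varnothing$, the two
conics meet only at the points $r(\zeta^i)$ with $i\in I\cap I'$, with distinct
tangents; then $Z_I\cap Z_{I'}=\varnothing$. Hence $I$ and $I'$ are disjoint. A
triple in $\Z/7$ is either an arithmetic progression or a difference set, and a
difference set meets all its translates. So, up to $G$ and to replacing $\zeta$
by another primitive root, $\{I,I'\}=\{\{1,2,3\},\{4,5,6\}\}$. The two planes
then meet at the single point
$$m=\sum_{j=1}^3(\zeta^j-\zeta^{2j})\,r(\zeta^j)
=-\sum_{j=4}^6(\zeta^j-\zeta^{2j})\,r(\zeta^j).$$
Put $\theta=\zeta+\zeta^{-1}$. By (\ref{polar}), the value at $m$ of the
equation of $Q$ is a nonzero multiple of
$$\theta(\theta^2-1-a)-(\theta+1-a)=a(1-\theta)-\theta^2 .$$
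So (ii) holds, and the Proposition applies, for all $a\in\Omega$ except the
three values $\theta^2/(1-\theta)$.

It remains to see that $F_o$ varies with $a$. Take $\theta=2\cos(2\pi/7)$ and
$a=\theta^2/(1-\theta)$. Then $a<-1$, so $a\in\Omega$. The seven translates of
$Z_{\{1,2,3\}}$ have degree $6-3-3=0$ on $h$, and they form a cycle through the
points $\sigma^im$. This cycle is connected and invariant, and $s_2(m)\ne0$, so
$f$ maps it to $o$. Thus $F_o$ is a heptagon for this value of $a$.

The curves $F_o$ form a flat family over $\Omega$, so their $j$-invariant is
not constant. They fall therefore into uncountably many isogeny classes, and
the last assertion of the Proposition concludes the proof.\qed

\subsection{Proof of Theorem 2}

From now on $p\ge13$.

\begin{lemma}
Let $f:X\to B$ be a surjective $G$-equivariant morphism of smooth projective
rational varieties, with $\dim B=1$ or $2$. Assume that the generic fibre $S$
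is geometrically integral, with topological Euler number $e$ prime to $p$, and
that $\Pic S$ is torsion free with trivial $G$-action. Then $H^1(G,\Pic X)=0$.
\end{lemma}

\noindent{\it Proof} : There is an invariant zero-cycle on $S$ whose degree $n$
is prime to $p$. Indeed, if $G$ acts faithfully on $B$, then $S$ descends to
$\C(B)^G$, and we take a cycle representing the top Chern class of this
descent. If $G$ acts trivially on $B$, we take the top Chern classes of the
components of $S^G$; their total degree is congruent to $e$ modulo $p$. Let $Z$
be the closure of this cycle in $X$.

Let $D$ be a divisor with $ND\sim0$. Its restriction to $S$ is killed by $p$,
hence trivial. So we may assume that no component of $D$ dominates $B$. Then
$ND=\dv(f^*g)$ for some $g\in\C(B)$, and the divisor $\Delta=f_*(D\cdot Z)$
satisfies $N\Delta=n\dv(g)$.

We have $H^1(G,\Pic B)=0$; for a surface this is because the action is trivial
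or linearizable \cite{dF}. So the class of $\Delta$ lies in $(\sigma-1)\Pic B$.
The divisor $nD-f^*\Delta$ has norm zero, so it lies in
$(\sigma-1){\rm Div}\,X$. Thus $nD$, and hence $D$, is trivial in
$H^1(G,\Pic X)$.\qed

\medskip
Let $\sigma$ be as in Theorem 2. For a conic or a Del Pezzo surface we have
$2\le e\le11$, and the Picard group has rank $\le9<p-1$, so $G$ acts trivially
on it. By the Lemma, every equivariant Mori fibre space birational to
$(\P^3,\sigma)$ is a Fano threefold. Moreover $\sigma$ preserves no pencil of
ruled surfaces: otherwise the equivariant minimal model program over $\P^1$
would end with a Mori fibre space over a base of positive dimension.

\smallskip{\it Pencils of K3 surfaces.}
Suppose that $\sigma$ preserves such a pencil. By the uniqueness of minimal
models of surfaces, there is a smooth equivariant model $f:X\to\P^1$ whose
generic fibre $S$ is a K3 surface. By the Lemma, $G$ acts nontrivially on
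$\Pic S$. It also fixes an ample class, so $\Pic S$ has rank $\ge p$. The
orthogonal complement $T$ of $\Pic S$ in the $H^2$ of a general fibre then has
rank $\le9<p-1$, so $T$ has no automorphism of order $p$.

We shall use Nikulin's theorem that a symplectic automorphism of finite order
of a K3 surface has order $\le8$ \cite{N}. If $G$ acted trivially on $\P^1$, it
would act on a general fibre, trivially on $T$, hence symplectically. This is
impossible.

So $S$ is the pull-back by $t\mapsto t^p$ of the generic fibre of a K3
fibration $g:Y\to\P^1$, with $Y$ smooth and projective. Let $\mu$ be the local
monodromy of $g$ at $0$ or at $\infty$. It acts on $\Pic S$ as a generator of
$G$, and preserves $T$. If $\mu$ had finite order, some power of it would have
order $p$, act trivially on $T$, and fix an ample class. By the Torelli theorem
this would give a symplectic automorphism of order $p$. So $\mu$ has infinite
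order.

We now use the following formula (see \cite{K}, Theorem 2.6, and \cite{EFM}).
For a K3 fibration $g:Y\to\P^1$ with $Y$ smooth and projective,
$$\deg g_*\omega_{Y/\P^1}=c+\sum_{x\in\P^1}\alpha_x\ .$$
Here $c\ge0$ is the integral of the Chern form of the Hodge metric. The number
$\alpha_x\in[0,1)$ depends only on the variation of Hodge structure near $x$,
and $e^{\pm2\pi i\alpha_x}$ is the eigenvalue of the semisimple part of the
local monodromy on the limit of $H^{2,0}$.

In our case $c>0$: otherwise the period map would be constant and the monodromy
finite. At $0$ and $\infty$ the monodromy is infinite. So in the limit mixed
Hodge structure \cite{S}, the limit of $H^{2,0}$ injects either into
${\rm Gr}^W_3$, of dimension $2$, or into ${\rm Gr}^W_4$, of dimension $1$. The
eigenvalue is therefore a root of unity of degree $\le2$ over $\Q$, and
$\alpha_0,\alpha_\infty\in\frac1{12}\Z$. Hence the positive number
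$c+\sum_{x\ne0,\infty}\alpha_x$ lies in $\frac1{12}\Z$. The same formula for
$f$ gives
$$\deg f_*\omega_{X/\P^1}\ \ge\ p\,\Bigl(c+\sum_{x\ne0,\infty}\alpha_x\Bigr)
\ \ge\ \frac p{12}\ >\ 1 .$$
So the line bundle $f_*\omega_X$ has degree $\ge0$, and $h^0(X,K_X)>0$. This
contradicts the rationality of $X$.

\smallskip{\it Anticanonical pencils.}
Let $X$ be a terminal projective model on which $\sigma$ is regular, and
suppose that $h^0(X,-K_X)\ge2$. Then $|-K_X|$ contains an invariant pencil.
Stein factorization gives an equivariant rational map to $\P^1$, whose general
fibre $S$ is a component of multiplicity one of an anticanonical divisor $S+B$.

By adjunction, on the minimal resolution $\tilde S$ of the normalization of $S$
we have $K_{\tilde S}+\Delta\sim_\Q0$ with $\Delta\ge0$. If $\Delta\ne0$, then
$S$ is ruled. If $\Delta=0$, then $S$ is smooth in codimension one and
$S\cap B$ is finite. The surface $S+B$ is Cohen--Macaulay, and it has
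$h^0(\O)=1$ and $h^1(\O)=0$, because $H^1(X,K_X)=H^2(X,K_X)=0$. Being connected
and Cohen--Macaulay, it is connected in codimension one. So $B=0$, and $S$ is a
K3 surface with Du Val singularities.

Both cases have been excluded, so $h^0(X,-K_X)\le1$. Finally, a Gorenstein
terminal Fano threefold has $h^0(-K_X)=3-\frac12K_X^3\ge4$.\qed

\bigskip\noindent{\it Remark}$.-$ The fibration of order $11$ can be written
down on $\C^3$. Translating $\Gamma$ by $\C^*$ we may take $\gamma=1$, and we
find $s_2$ by evaluating $B/A$ at the point $\lambda=0$ of $C$. With
$\theta=2\cos(2\pi/11)$ and the polynomials of \S2.2,
$$f(x,y,z)=\Bigl(P_{11}-1\ :\ a(1-a)P_{12}-x\ :\
(\theta^2+\theta-1)\,B-\theta(\theta+2)^2A\Bigr).$$
The divisors $E_i$ give eleven rational points of the generic fibre. The
transformation $\tau$ is $(x,y,z)\mapsto(\zeta x,\zeta^2y,\zeta^3z)$, followed
by the translation which takes $E_1$ back to $E_0$.

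\begin{thebibliography}{CLOP}

\bibitem[B-B]{B-B} L. Bayle, A. Beauville: {\sl Birational involutions of
$\P^2$}. Asian J. Math. {\bf 4} (2000), 11--17.

\bibitem[Be]{Be} A. Beauville: {\sl Non-rationality of the symmetric sextic
Fano threefold}. {\tt arXiv:1102.1255}.

\bibitem[B-Bl]{B-Bl} A. Beauville, J. Blanc: {\sl On Cremona transformations of
prime order}. C. R. Math. Acad. Sci. Paris {\bf 339} (2004), 257--259.

\bibitem[B-P]{B-P} F. Bogomolov, Yu. Prokhorov: {\sl On stable conjugacy of
finite subgroups of the plane Cremona group, I}. Cent. Eur. J. Math. {\bf 11}
(2013), 2099--2105.

\bibitem[CKK]{CKK} L. Cavenaghi, L. Katzarkov, M. Kontsevich: {\sl Atoms meet
symbols}. {\tt arXiv:2509.15831}.

\bibitem[CLOP]{CLOP} I. Cheltsov, K. Loginov, D. Orlov, Yu. Prokhorov:
{\sl Unirational del Pezzo surfaces of degree one}. {\tt arXiv:2608.15435}.

\bibitem[CTZ]{CTZ} I. Cheltsov, Yu. Tschinkel, Zh. Zhang: {\sl Equivariant
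geometry of singular cubic threefolds}. {\tt arXiv:2401.10974}.

\bibitem[C-G]{C-G} H. Clemens, P. Griffiths: {\sl The intermediate Jacobian of
the cubic threefold}. Ann. of Math. {\bf 95} (1972), 281--356.

\bibitem[dF]{dF} T. de Fernex: {\sl On planar Cremona maps of prime order}.
Nagoya Math. J. {\bf 174} (2004), 1--28.

\bibitem[D-G]{D-G} I. Dolgachev, M. Gross: {\sl Elliptic threefolds I:
Ogg--Shafarevich theory}. J. Algebraic Geom. {\bf 3} (1994), 39--80.

\bibitem[EFM]{EFM} D. Eriksson, G. Freixas i Montplet, C. Mourougane:
{\sl Singularities of metrics on Hodge bundles and their topological
invariants}. Algebr. Geom. {\bf 5} (2018), 742--775.

\bibitem[G-R]{G-R} V. Gonz\'alez-Aguilera, R. Rodr\'{\i}guez: {\sl Families of
irreducible principally polarized abelian varieties isomorphic to a product of
elliptic curves}. Proc. Amer. Math. Soc. {\bf 128} (2000), 629--636.

\bibitem[K]{K} J. Koll\'ar: {\sl Higher direct images of dualizing sheaves II}.
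Ann. of Math. {\bf 124} (1986), 171--202.

\bibitem[KTT]{KTT} A. Kresch, S. Tanimoto, Yu. Tschinkel: {\sl Intermediate
Jacobians and Burnside invariants}. {\tt arXiv:2511.07101}.

\bibitem[K-P]{K-P} A. Kuznetsov, Yu. Prokhorov: {\sl Prime Fano threefolds of
genus $12$ with a ${\mathbb G}_m$-action and their automorphisms}. \'Epijournal
G\'eom. Alg\'ebrique {\bf 2} (2018), Article 3.

\bibitem[KPS]{KPS} A. Kuznetsov, Yu. Prokhorov, C. Shramov: {\sl Hilbert
schemes of lines and conics and automorphism groups of Fano threefolds}.
Jpn. J. Math. {\bf 13} (2018), 109--185.

\bibitem[M]{M} S. Mukai: {\sl Fano $3$-folds}. Complex projective geometry,
London Math. Soc. Lecture Note Ser. {\bf 179} (1992), 255--263.

\bibitem[N]{N} V. Nikulin: {\sl Finite automorphism groups of K\"ahler K3
surfaces}. Trans. Moscow Math. Soc. {\bf 38} (1980), 71--135.

\bibitem[P-S]{P-S} C. Peskine, L. Szpiro: {\sl Liaison des vari\'et\'es
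alg\'ebriques I}. Invent. Math. {\bf 26} (1974), 271--302.

\bibitem[P]{P} V. Popov: {\sl Some subgroups of the Cremona groups}.
{\tt arXiv:1110.2410}.

\bibitem[S]{S} W. Schmid: {\sl Variation of Hodge structure: the singularities
of the period mapping}. Invent. Math. {\bf 22} (1973), 211--319.

\end{thebibliography}
\end{document}
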